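\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Mapping degrees and Hopf invariants]{Finiteness of mapping degrees and Hopf invariants\\ on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Derbez and Wang, the maps from a given graph manifold $M$ to a closed non-trivial graph manifold $N$ have only finitely many degrees. We give a short elementary proof, valid for every closed oriented $3$-manifold $M$.

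We map a finite cover of $N$ to a wedge of surfaces with nonzero Hopf invariant, and we control this invariant by the area bound for hyperbolic triangles. Neither the Seifert volume nor any standard form of maps is needed.
\end{abstract}
\maketitle

\vspace{-.5cm}\tableofcontents

\section{Introduction}

For closed oriented $3$-manifolds $M$ and $N$, write
$$\D(M,N)=\{\deg(f)\mid f\co M\to N \text{ is continuous}\}\subset\Z .$$
This note concerns the following question, whose history is given in \cite{DW1}.

\begin{question}
Which targets $N$ have the property that $\D(M,N)$ is finite for every source $M$?
\end{question}

The property holds when $N$ has positive simplicial volume \cite{G}, for instance when $N$ is hyperbolic \cite{MT}. For the $\widetilde{\rm PSL}(2,\R)$ geometry it is a consequence of the Seifert volume of Brooks and Goldman \cite{BG}. It fails for the six other geometries, see \cite[Section 1]{DW1}. Among prime manifolds this leaves the \emph{non-trivial graph manifolds}: the closed orientable prime $3$-manifolds whose JSJ pieces are all Seifert fibered, and which are finitely covered neither by a torus bundle nor by a Seifert manifold. Our purpose is a simple proof of the result which settles this case.

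\begin{theorem}[Derbez--Wang]\label{main}
Let $N$ be a closed non-trivial prime graph manifold. Then $\D(M,N)$ is finite for every closed oriented $3$-manifold $M$, and in particular for every closed graph manifold $M$.
\end{theorem}

The statement for graph manifolds $M$ is the main theorem of \cite{DW1}. Its proof puts maps in a standard form, separates two cases according to the absolute Euler number of $N$, and builds a chain of coverings with controlled gluing matrices. The statement for all $M$ was obtained in \cite{DW2}, by showing that a finite cover of $N$ has positive Seifert volume. That proof constructs representations with the Eisenbud--Hirsch--Neumann theorem and computes their volumes by gluing Godbillon--Vey and Chern--Simons invariants. Later treatments use an additivity principle \cite{DLW1} and a general volume formula \cite{DLW2} for such representations. All these arguments end with the theorem of Brooks and Goldman that the Seifert volume is finite.

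The proof below uses none of this. We write down a $3$-cocycle on a finite cover of $N$, evaluate it on the fundamental class, and bound its pull-backs to $M$ by linear algebra. Apart from textbook facts, the only result quoted is the standard one that the Seifert pieces become products in a finite cover (Lemma \ref{product}). The argument bypasses the positivity of the Seifert volume and does not reprove it.

\begin{remark}
Several ingredients have known antecedents. The cocycle is a Hopf invariant, written as a functional cup product in the sense of Steenrod \cite{St}. The closest earlier idea is due to Guth \cite{Gu}. He bounded the Hopf invariants of maps from a triangulated $3$-manifold to a surface of genus two, using straightening and a filling argument going back to Gromov, and he applied Hopf invariants to degrees of maps onto hyperbolic manifolds. Section 5 is a cochain counterpart of his estimate.

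For a single hyperbolic surface, the existence of a bounded primitive as in Lemma \ref{wedge} goes back to Burger and Monod \cite{BM}, and it is a case of a recent theorem of Bucher and Frigerio on volume classes \cite{BF}. The device of integrating a cocycle in one of its variables appears in Marasco \cite{Ma}. The numbers $u_k(S_i)$ of Section 4.2 are, up to sign, entries of the Euler operator of \cite{DLW2}; compare also \cite{Ne}. What is added here is the observation that a single JSJ torus produces a nonzero Hopf invariant for a map to a wedge of hyperbolic surfaces, and that this suffices for Theorem \ref{main}.
\end{remark}

The plan is the following. Section 2 fixes the conventions. In Section 3 we reduce to a target whose pieces are products and whose dual graph has no loops and no multiple edges. In Section 4 we construct the cocycle and compute it (Proposition \ref{cocycle}). Section 5 deduces Theorem \ref{main}.

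\section{Notation and a known result}

All $3$-manifolds are oriented. Targets are connected, but sources need not be; the degree is defined by $f_*[M]=\deg(f)[N]$.

\subsection{Cochains}
Unless otherwise stated, coefficients are real and cochains are singular. We write $\|c\|$ for the supremum of $|c|$ over all simplices, and $c$ is \emph{bounded} if $\|c\|<\infty$. The cup product is the Alexander--Whitney product. Thus $\|c\cup c'\|\le\|c\|\,\|c'\|$, and if $c'$ vanishes on a subspace (that is, on all simplices in it), then so does $c\cup c'$.

Let $\widetilde Y$ be the universal cover of a connected complex $Y$. A function $c(x_0,\dots,x_k)$ on $\widetilde Y^{k+1}$ which is invariant under the diagonal action of the deck group defines a $k$-cochain on $Y$: evaluate it on the vertices of a lift of the simplex. This is compatible with the usual formulas
\begin{align*}
\delta c(x_0,\dots,x_{k+1})&=\sum_j(-1)^jc(x_0,\dots,\widehat{x_j},\dots,x_{k+1}),\\
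(c\cup c')(x_0,\dots,x_{k+l})&=c(x_0,\dots,x_k)\,c'(x_k,\dots,x_{k+l}).
\end{align*}

\subsection{Graph manifolds}
The \emph{dual graph} of a decomposition along tori has a vertex for each piece and an edge for each torus. The following fact is also the starting point of \cite{DW1} and \cite{DW2}.

\begin{lemma}[{\cite[Lemma 2.1]{KL}, see also \cite[Proposition 4.4]{LW}}]\label{product}
A closed non-trivial graph manifold has a finite cover which is cut by a non-empty finite family of disjoint tori into pieces $F_i\times\Sph^1$, where each $F_i$ is a compact connected orientable surface of genus at least $2$, and where on each torus $T$ the fibers of the two sides are linearly independent in $H_1(T;\R)$.
\end{lemma}

\section{Simplification of the target via coverings}

Say that a closed $3$-manifold $N$ satisfies \emph{condition $(*)$} if it is cut by a non-empty union $\T$ of disjoint tori into pieces $\Sigma_1,\dots,\Sigma_n$ such that:
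\begin{enumerate}
\item $\Sigma_i=F_i\times\Sph^1$, with $F_i$ connected, orientable and of genus at least $2$;
\item each torus lies between two distinct pieces, and two pieces share at most one torus;
\item if $T=\Sigma_i\cap\Sigma_j$ is one of the tori, then the fibers $h_i$ of $\Sigma_i$ and $h_j$ of $\Sigma_j$ form a basis of $H_1(T;\R)$.
\end{enumerate}

\begin{lemma}\label{star}
Every closed non-trivial graph manifold has a finite cover satisfying $(*)$.
\end{lemma}

\begin{proof}
Take the cover given by Lemma \ref{product}, with dual graph $\Gamma$. Let $\Gamma'\to\Gamma$ be the covering associated with the kernel of $\pi_1\Gamma\to H_1(\Gamma;\Z/3\Z)$. Gluing copies of the pieces according to $\Gamma'$ gives a finite cover with dual graph $\Gamma'$, which satisfies (1) and (3). A loop or a double edge in $\Gamma'$ would project to a closed path of length $1$ or $2$ in $\Gamma$, without backtracking, and trivial in $H_1(\Gamma;\Z/3\Z)$. This is impossible, since such a path runs over some edge algebraically $\pm1$ or $\pm2$ times. So (2) holds.
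\end{proof}

The next lemma is also used in \cite{DW1}; here is a proof.

\begin{lemma}\label{cover}
Let $q\co N'\to N$ be a finite covering. If $\D(M',N')$ is finite for all $M'$, then $\D(M,N)$ is finite for all $M$.
\end{lemma}

\begin{proof}
Let $q$ have $d$ sheets. Pulling it back by $f\co M\to N$ gives a $d$-sheeted covering $r\co M'\to M$ and a map $f'\co M'\to N'$ with $q\circ f'=f\circ r$. With the lifted orientations, $\deg(f')=\deg(f)$. Since $M$ is compact, it has only finitely many $d$-sheeted coverings up to isomorphism.
\end{proof}

\section{A Hopf invariant of graph manifolds}

In this section $N$ satisfies $(*)$. We number the pieces so that $\Sigma_1$ and $\Sigma_2$ are adjacent. We orient $F_i$ and $h_i$ so that the product orientation of $\Sigma_i$ is that of $N$, and we identify $F_i$ with $F_i\times\{1\}\subset\Sigma_i$.

\begin{proposition}\label{cocycle}
There are $1$-cochains $\phi_1,\phi_2$ and a $3$-cochain $B$ on $N$ such that $\delta\phi_1$, $\delta\phi_2$ and $B$ are bounded, and
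$$\Omega=\phi_1\cup\delta\phi_2-B$$
is a cocycle with $\langle\Omega,[N]\rangle\ne0$.
\end{proposition}

We prove the proposition in three lemmas.

\subsection{Bounded cochains on a wedge of surfaces}
Let $Y=S_1\vee\dots\vee S_n$ be a wedge of closed oriented surfaces of genus $2$, with wedge point $o$. A class $u\in H^2(Y)$ amounts to an arbitrary list of real numbers $u(S_1),\dots,u(S_n)$.

\begin{lemma}\label{wedge}
Any two classes $u_1,u_2\in H^2(Y)$ are represented by bounded cocycles $c_1,c_2$ such that $c_1\cup c_2=\delta\beta$ for a bounded cochain $\beta$. Moreover $c_1$, $c_2$ and $\beta$ vanish on constant simplices.
\end{lemma}

\begin{proof}
Give each $S_i$ a hyperbolic metric, and divide the area measure by $4\pi$. Then $S_i$ has area $1$ and geodesic triangles have area less than $1/4$. The components of the preimages of the $S_i$ in $\widetilde Y$ are countably many oriented hyperbolic planes, which we call \emph{sheets}. They are glued in a tree-like pattern: two sheets meet in at most one point, and for each sheet $P$, every component of $\widetilde Y\setminus P$ is attached to $P$ at a single point. Collapsing each component to that point defines a retraction $r_P\co\widetilde Y\to P$, which is constant on every other sheet.

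For $x_0,x_1,x_2\in\widetilde Y$, let $\Delta_P(x_0,x_1,x_2)$ be the area measure restricted to the geodesic triangle of $P$ with vertices $r_P(x_0),r_P(x_1),r_P(x_2)$, taken with the sign of the orientation of this triangle. It is zero if the triangle is degenerate. Its density at almost every point of $P$ is the winding number of the boundary of the triangle around that point. Hence
\begin{equation}\label{closed}
\sum_{j=0}^3(-1)^j\Delta_P(x_0,\dots,\widehat{x_j},\dots,x_3)=0,
\end{equation}
because the sides of the four triangles cancel in pairs.

For a given triple, $\Delta_P(x_0,x_1,x_2)\neq0$ for at most one sheet $P$. Indeed, let $P\ne Q$ be sheets, and follow a path from $x_j$ until it first meets $P\cup Q$. Two of the three paths end in the same sheet, say in $Q$. Then $r_P$ is constant on the union of $Q$ and these two paths, so the triangle in $P$ has two equal vertices.

For $k=1,2$, define a signed measure on $\widetilde Y$ by
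$$\mu_k(x_0,x_1,x_2)=\sum_{i=1}^n\ \sum_{P\text{ over }S_i}u_k(S_i)\,\Delta_P(x_0,x_1,x_2).$$
At most one term is nonzero, so its total variation is at most $\frac14\max_i|u_k(S_i)|$. It depends equivariantly on the triple. Now put
\begin{align*}
c_k(x_0,x_1,x_2)&=\int_{\widetilde Y}d\mu_k(x_0,x_1,x_2),\\
\beta(x_0,x_1,x_2,x_3)&=\int_{y\in\widetilde Y}c_1(x_0,x_1,y)\;d\mu_2(x_1,x_2,x_3).
\end{align*}
The second integrand is bounded, and it is measurable as a countable sum of continuous functions of $y$. The functions $c_k$ and $\beta$ are invariant and bounded, and they vanish when all their arguments coincide. By \eqref{closed}, $c_k$ is a cocycle. On a geodesic triangulation of $S_i$ it takes the value $u_k(S_i)\,{\rm area}(S_i)=u_k(S_i)$, so it represents $u_k$.

It remains to compute $\delta\beta(x_0,\dots,x_4)$. Its last three terms add up to the integral of $c_1(x_0,x_1,y)$ against
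$$\mu_2(x_1,x_3,x_4)-\mu_2(x_1,x_2,x_4)+\mu_2(x_1,x_2,x_3),$$
and this measure equals $\mu_2(x_2,x_3,x_4)$ by \eqref{closed}. Adding the first two terms, we get
$$\delta\beta(x_0,\dots,x_4)=\int\big[c_1(x_1,x_2,y)-c_1(x_0,x_2,y)+c_1(x_0,x_1,y)\big]\,d\mu_2(x_2,x_3,x_4).$$
Since $c_1$ is a cocycle, the bracket is the constant $c_1(x_0,x_1,x_2)$. So the integral is $c_1(x_0,x_1,x_2)\,c_2(x_2,x_3,x_4)$, as required.
\end{proof}

\subsection{Two classes which vanish on $N$}
Each $F_i$ contains in its interior a subsurface of genus $2$ with one boundary circle. Collapsing this circle and the rest of $F_i$ to a point gives a map $p_i\co(F_i,\partial F_i)\to(S_i,o)$ of degree one. Let $\pi_i\co\Sigma_i\to F_i$ be the projection. The maps $p_i\circ\pi_i$ send all the tori to $o$, so they fit together into a map
$$p\co(N,\T)\to(Y,o).$$

By $(*)$, for $k=1,2$ there is a unique class $\xi_k\in H^1(\T)$ such that, for each $i$ and on each torus of $\partial\Sigma_i$,
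$$\xi_k(h_i)=\begin{cases}1&\text{if } i=k,\\ 0&\text{if } i\ne k.\end{cases}$$
Define $u_k\in H^2(Y)$ by
$$u_k(S_i)=\xi_k(\partial F_i),\qquad i=1,\dots,n,$$
and let $c_1,c_2,\beta$ be given by Lemma \ref{wedge}. Note that $p^*c_k$ and $p^*\beta$ vanish on $\T$.

\begin{lemma}\label{exact}
{\rm(i)} $u_2(S_1)\ne0$.

{\rm(ii)} For $k=1,2$ there is a $1$-cochain $\phi_k$ on $N$ with $\delta\phi_k=p^*c_k$, whose restriction to $\T$ is a cocycle representing $\xi_k$.
\end{lemma}

\begin{proof}
(i) The class $\xi_2$ is zero on every torus of $\partial\Sigma_1$ except the single torus $T=\Sigma_1\cap\Sigma_2$, where its kernel is $\R h_1$. The circle $\partial F_1\cap T$ meets $h_1$ transversally in one point, so its class is not in this kernel.

(ii) Extend a cocycle representing $\xi_k$ to a cochain $\psi$ on $N$. Both $\delta\psi$ and $p^*c_k$ are cocycles of the pair $(N,\T)$, and we compare them on
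$$H_2(N,\T)=\bigoplus_iH_2(\Sigma_i,\partial\Sigma_i).$$
By the K\"unneth formula this space is spanned by the surfaces $F_i$ and the annuli $\gamma\times\Sph^1$, where $\gamma$ is a proper arc in some $F_i$. On $F_i$ both cocycles take the value $\xi_k(\partial F_i)=u_k(S_i)$. On an annulus both vanish: $\delta\psi$ because $\xi_k$ has the same value on the two boundary fibers, and $p^*c_k$ because $p$ factors there through $(\gamma,\partial\gamma)$. Hence $p^*c_k-\delta\psi=\delta\psi'$ for a cochain $\psi'$ vanishing on $\T$. Take $\phi_k=\psi+\psi'$.
\end{proof}

\subsection{Computation of the invariant}

\begin{lemma}\label{value}
The cochain $\Omega=\phi_1\cup p^*c_2-p^*\beta$ is a cocycle, and $\langle\Omega,[N]\rangle=u_2(S_1)$.
\end{lemma}

\begin{proof}
We have $\delta\Omega=p^*(c_1\cup c_2-\delta\beta)=0$. Since $\Omega$ vanishes on $\T$, its value on $[N]$ is the sum of its values on the classes $[\Sigma_i,\partial\Sigma_i]$.

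Fix $i$. As $F_i$ has non-empty boundary, $H^2(F_i)=0$, so $p_i^*c_1=\delta\lambda$ for a $1$-cochain $\lambda$ on $F_i$. Then $\theta=\phi_1-\pi_i^*\lambda$ is a cocycle on $\Sigma_i$. A constant $1$-simplex is the boundary of a constant $2$-simplex, so $\lambda$ vanishes on it. Evaluating on a fiber in $\partial\Sigma_i$, we therefore get $\theta(h_i)=\xi_1(h_i)$. On $\Sigma_i$ we have
$$\Omega=\theta\cup\pi_i^*p_i^*c_2+\pi_i^*\big(\lambda\cup p_i^*c_2-p_i^*\beta\big).$$
The cochain in parentheses is a $3$-cocycle of the pair $(F_i,\partial F_i)$. It contributes nothing, because $H^3(F_i,\partial F_i)=0$. For the same reason the K\"unneth component of $[\theta]$ coming from $H^1(F_i)$ contributes nothing. The other component is $\theta(h_i)$ times the generator of $H^1(\Sph^1)$. Thus
$$\langle\Omega,[\Sigma_i,\partial\Sigma_i]\rangle=\theta(h_i)\,\langle p_i^*c_2,[F_i,\partial F_i]\rangle=\xi_1(h_i)\,u_2(S_i).$$
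This is $u_2(S_1)$ for $i=1$ and zero otherwise.
\end{proof}

Proposition \ref{cocycle} now follows with $B=p^*\beta$. The cochains $\delta\phi_k=p^*c_k$ and $B$ are bounded by Lemma \ref{wedge}, and $\langle\Omega,[N]\rangle\neq0$ by Lemmas \ref{value} and \ref{exact} (i).

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{star} and \ref{cover} we may assume that $N$ satisfies $(*)$. Let $\phi_1,\phi_2,B$ and $\Omega$ be as in Proposition \ref{cocycle}.

Fix a triangulation of $M$ with ordered vertices and $t$ tetrahedra, and let $z$ be its fundamental cycle, a signed sum of the tetrahedra. We restrict all cochains on $M$ to the simplices of this triangulation; this respects coboundaries and cup products. The simplicial cochain spaces are finite dimensional. So there is a constant $K$, depending only on the triangulation, such that every simplicial $2$-coboundary $w$ equals $\delta\psi$ for some $\psi$ with $\|\psi\|\le K\|w\|$.

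Let $f\co M\to N$ be any map. Choose a simplicial $1$-cochain $\psi$ with
$$\delta\psi=f^*\delta\phi_1\quad\text{and}\quad\|\psi\|\le K\|\delta\phi_1\|.$$
Then $\zeta=f^*\phi_1-\psi$ is a cocycle, so $\zeta\cup f^*\delta\phi_2=-\delta(\zeta\cup f^*\phi_2)$ vanishes on $z$. Therefore
$$\deg(f)\,\langle\Omega,[N]\rangle=\langle f^*\Omega,z\rangle=\langle\psi\cup f^*\delta\phi_2-f^*B,\,z\rangle,$$
and we obtain
\begin{equation}\label{bound}
|\deg(f)|\le t\cdot\frac{K\,\|\delta\phi_1\|\,\|\delta\phi_2\|+\|B\|}{|\langle\Omega,[N]\rangle|}.
\end{equation}
The right-hand side is finite and does not depend on $f$. So $\D(M,N)$ is finite. \qed

\begin{remark}
As in \cite{Gu}, the bound is at most exponential in $t$. The matrix of $\delta$ on simplicial $1$-cochains has $2t$ rows, each with three nonzero entries equal to $\pm1$. Cramer's rule and Hadamard's inequality, applied to an invertible square submatrix of maximal size, show that one can take $K=2t\cdot3^t$. The covering in the proof of Lemma \ref{cover} multiplies $t$ by a number depending only on $N$. So by \eqref{bound}, every closed non-trivial graph manifold $N$ has a constant $C$ such that $|\deg(f)|\le C^t$ for all maps $f$ to $N$ from a closed $3$-manifold triangulated with $t$ tetrahedra.
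\end{remark}

\end{document}
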